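\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Arnold diffusion without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nearly integrable systems
\begin{equation}\label{main}
H(\theta,p,t)=H_0(p)+H_1(\theta,p,t),\qquad
\theta\in\T^n,\ p\in B\subset\R^n,\ t\in\T=\R/\Z,
\end{equation}
where $H_0$ is strictly convex. We show that Arnold diffusion requires
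neither hyperbolicity nor the loss of integrability. Let $n\ge3$, or let
$n=2$ and $H_0$ be quadratic. Any two open sets of actions can be joined by
a quasi-periodic orbit of a $C^\infty$-small perturbation which is
completely integrable and all of whose Lyapunov exponents vanish. For
$H_0=|p|^2/2$, a limit of such systems still has only zero exponents, and it
has an unbounded orbit whose closure has infinite measure.

The proof uses the loss of convexity inside a resonance, polygons along
which an integrable Hamiltonian is affine, and a sequence of integrable
perturbations that stretch an invariant torus along such a polygon.
\end{abstract}

\section{Introduction}

If $H_1=0$ in (\ref{main}), the action $p$ is conserved. For small $H_1$ it
is almost conserved on most orbits, by KAM theory, and on all orbits for a
long time, by Nekhoroshev theory \cite{Ne}. Arnold \cite{Ar} discovered that
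for $n\ge2$ it can nevertheless change by an amount independent of the size
of $H_1$. This is {\it Arnold diffusion}. Since his example, diffusion in
convex systems has been explained as an effect of non-integrability:
resonances produce hyperbolic invariant sets, the separatrices of these sets
split, and orbits travel along the resulting tangle. We ask whether this is
the only way it can happen.

\medskip
{\bf Question.} {\it Suppose that $H_0$ is strictly convex, that $H_1$ is
very small, and that the action changes by order one along some orbit. Must
$H$ have a hyperbolic invariant set, or positive entropy? Must it at least
be non-integrable?}
\medskip

We prove that in the smooth category the answer to all three is no.

\subsection{Diffusion by means of hyperbolic objects}

Arnold's orbits follow a chain of whiskered tori. For generic perturbations
these tori are replaced by normally hyperbolic invariant cylinders. Bernard,
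Kaloshin and Zhang \cite{BKZ} constructed such cylinders along single
resonances, and Kaloshin and Zhang \cite{KZ1} found cylinders that cross a
strong double resonance. Cylinders and their homoclinic or heteroclinic
orbits underlie the proofs of generic diffusion in \cite{KZ2,Mar,CX} and the
analytic results \cite{GT,FPSS}. Orbits whose closure has positive measure
were obtained by hyperbolic mechanisms in \cite{KZZ,GK}. The examples of
\cite{MS,LMS} are of another kind: they embed a drifting map, such as the
standard map, in an iterate of the system. We know of no earlier example of
diffusion near a strictly convex $H_0$ that is integrable or has zero
entropy.

\subsection{Diffusion along straight lines in non-convex systems}

Without convexity the situation is different. Suppose that an integrable
Hamiltonian $h(K)$, with conjugate angles $\psi$, satisfies
$k\cdot\nabla h+l=0$ on a segment parallel to $k$, where $k\in\Z^n$ and
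$l\in\Z$. Then an arbitrarily small perturbation depending on the single
angle $k\cdot\psi+lt$ moves orbits along the whole segment, and the system
stays integrable. These are the classical {\it superconductivity channels};
see \cite{Ne,BK,Tr}. For linear Hamiltonians, the method of successive
conjugations of Anosov and Katok \cite{AK} gives much stronger instability
\cite{Ka,FS}. We use both ideas. A strictly convex Hamiltonian has no
channels, so they have to be created first.

\subsection{A heuristic description of the mechanism}

\subsubsection{Losing convexity inside a resonance}

Take $H_0=(I^2+y^2)/2$ and add a shallow potential well in the angle
conjugate to $y$. The well is filled with secondary tori (see \cite{BC} for
their general theory). Let $J$ be the action of the oscillations in the
well. The Hamiltonian need not be convex in $(I,J)$. In fact we can arrange
that
\begin{equation}\label{model}
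h(I,J)=\tfrac12I^2+\alpha J-\tfrac12\sigma^2J^2
\end{equation}
on a thin strip along the whole resonance. This function is affine in both
directions $(\sigma,\pm1)$. Every channel soon leaves the strip, but a
zigzag of channels can go arbitrarily far in $I$. We obtain (\ref{model}) by
first making the well isochronous. Islands of periodic motion have been used
before as a site for further constructions, for instance by Schr\"oder
\cite{Sc}, who places Katok's examples in them, and in \cite{BCI}.

For a general $H_0$ the term $I^2/2$ is replaced by an arbitrary convex
function, and the graph of $h$ cannot be made doubly ruled. If there are two
oscillators, we advance along a slanted segment and come back around three
sides of a square in the $(J_1,J_2)$-plane.

\subsubsection{Stretching a torus along one side}

Perturb along the first side of the zigzag, with size $\mu$. The tori at a
distance of order $\mu$ from this side survive, but they are stretched over
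its whole length. The length gained does not depend on $\mu$.

\subsubsection{Turning a corner}

The stretched tori belong to the same smooth family as the unperturbed ones.
We choose the perturbation so that, in the new action variables, the second
side is {\it exactly} a channel again. It now begins at a stretched torus. A
much smaller perturbation along the second side produces a torus that
extends over both sides, and so on. Each step is an integrable perturbation
of the preceding system, so no separatrix ever splits.

\subsection{Formulation of the main results}

Let $M=\T^n\times B\times\T$, and let $\phi_H^T$ be the flow of $H$ on $M$.
Our hypotheses are the following.
\begin{enumerate}
\item[A1.] $B$ is open and convex, $H_0\in C^\infty(B)$ has positive
definite Hessian, and the set of frequencies $\nabla H_0(B)$ is convex.
\item[A2.] Either $n\ge3$, or $n=2$ and the graph of $H_0$ lies on a
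quadric.
\end{enumerate}
Condition A1 holds for every superlinear $H_0$ on $\R^n$ with positive
definite Hessian.

We call $H$ {\it completely integrable} if its flow has $n$ first integrals
of class $C^\infty$ on $M$ which, as functions of $(\theta,p)$, are in
involution and are independent almost everywhere. We call $H$ {\it
subexponential} on an invariant set $Z$ if
\[
\lim_{T\to\infty}\frac1T\log\sup_Z\|D\phi_H^T\|=0 .
\]
Since volume is preserved, all Lyapunov exponents then vanish at {\it every}
point of $Z$. Hence $Z$ contains no hyperbolic periodic orbit, whiskered
torus or normally hyperbolic cylinder. By Ruelle's inequality, its compact
invariant subsets have zero topological entropy.

\begin{thm}\label{thm-integrable}
Assume A1 and A2. Let $U,V\subset B$ be non-empty open sets, $r\in\mathbb N$
and $\eps>0$. There is $H_1\in C_c^\infty(M)$ with $\|H_1\|_{C^r}<\eps$ such
that $H=H_0+H_1$ has the following properties.
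\begin{enumerate}
\item $H$ is completely integrable.
\item $H$ is subexponential on every compact invariant set.
\item There is a non-empty open set of points with $p\in U$ whose orbits
enter $\{p\in V\}$. These orbits are quasi-periodic and lie on invariant
Lagrangian tori.
\end{enumerate}
\end{thm}

Since $H_1$ has compact support, every orbit lies in a compact invariant
set. The second property is not a consequence of the first \cite{BT}.

\begin{thm}\label{thm-limit}
Let $n\ge2$, $B=\R^n$, $H_0=|p|^2/2$, $r\in\mathbb N$ and $\eps>0$. There is
$H_1\in C^\infty(M)$, bounded together with all its derivatives, such that
$\|H_1\|_{C^r}<\eps$ and $H=H_0+H_1$ has the following properties.
\begin{enumerate}
\item $H$ is a $C^\infty$ limit of completely integrable Hamiltonians.
\item $H$ is subexponential on all of $M$.
\item The $\omega$-limit set of some orbit has infinite Lebesgue measure.
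Along this orbit $(p_1,\dots,p_{n-1})$ is dense in $\R^{n-1}$.
\end{enumerate}
\end{thm}

Theorem \ref{thm-integrable} also has an autonomous form.

\begin{cor}\label{cor-finsler}
Let $U,V$ be non-empty open sets of directions in $\R^d$, $d\ge3$. Every
flat metric on $\T^d$ is a $C^\infty$ limit of Finsler metrics whose
geodesic flow has zero topological entropy and has an orbit along which the
direction of the momentum passes from $U$ to $V$.
\end{cor}

\begin{rmk}
The dimensions $n=2$ and $d=3$ are the lowest possible. Below them, KAM tori
confine all orbits.
\end{rmk}

\begin{rmk}
Our perturbations are not generic, the drift stays in one resonance, and we
give no estimate of its speed. In particular, we do not obtain an orbit that
is dense in a whole energy surface, as asked for in \cite{He}. We do not
know whether Theorem \ref{thm-integrable} holds for every convex $H_0$ when
$n=2$, or for analytic perturbations.
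\end{rmk}

Theorem \ref{thm-integrable} and Corollary \ref{cor-finsler} are proved in
Section \ref{sec-finite}, and Theorem \ref{thm-limit} in Section
\ref{sec-infinite}.

\section{Perturbations with one resonant angle}\label{sec-tame}

We first describe a class of systems that is preserved by all our
perturbations.

\begin{definition}
A {\it chart} $(\Phi,D,h)$ for $H$ consists of an open set $D\subset\R^n$, a
function $h\in C^\infty(D)$, and a diffeomorphism $\Phi$ from
$\T^n\times D\times\T\ni(\psi,K,t)$ onto an open subset of $M$. We require
that $\Phi$ preserve $t$, be symplectic for each fixed $t$, and take the
flow of $h$ to the flow of $H$. We write
$\cT_K=\Phi(\T^n\times\{K\}\times\T)$.
\end{definition}

Let $F\in C_c^\infty(\T^n\times D\times\T)$. To {\it add $F$ in the chart}
means to replace $H$ by $H+F\circ\Phi^{-1}$. On the image of $\Phi$ the new
flow is conjugate by $\Phi$ to the flow of $h+F$, and elsewhere it is
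unchanged. ``Arbitrarily small'' always refers to a prescribed $C^r$ norm.
The chart and the support are fixed before the size of $F$ is chosen, so it
does not matter whether this size is measured in the chart or in $M$.

\begin{definition}
$H$ is {\it tame} if the following hold.
\begin{enumerate}
\item[T1.] Every compactly supported ergodic invariant probability measure
has only zero Lyapunov exponents.
\item[T2.] An open set of full measure is partitioned into compact connected
invariant sets, called {\it leaves}. Each leaf has an open neighborhood in
which the leaves are exactly the fibers of a proper submersion onto an open
subset of $\R^n$, whose components are first integrals in involution.
\end{enumerate}
A chart is {\it adapted} if every $\cT_K$ is a leaf.
\end{definition}

The Hamiltonian $H_0$ is tame, with leaves $\{p=\mathrm{const}\}$. In an
adapted chart we may shrink $D$, translate $K$, or add a constant to $h$. If
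we add in such a chart a function of $K$ alone, the system stays tame, with
the same leaves and the same $\Phi$.

Now let $k\in\Z^n\setminus0$ and $l\in\Z$. Take affine coordinates $(s,w)$
on $\R^n$ of the form $K=K_*+sk+w$, where $w$ ranges over a hyperplane
transverse to $k$. For a function $F(x,K)$ on $\T\times D$ put
\begin{equation}\label{G}
x=k\cdot\psi+lt,\qquad G(x,s,w)=h(K)+ls+F(x,K).
\end{equation}
Along the flow of $h+F$ we have
\begin{equation}\label{planar}
\dot w=0,\qquad \dot x=\partial_sG,\qquad \dot s=-\partial_xG .
\end{equation}
Thus $G$ and the components of $w$ are $n$ first integrals in involution.
Call a point {\it critical} if $\partial_xG=\partial_sG=0$ there. A {\it
regular component} is a compact connected component of a level set of
$(w,G)$ in $\T^n\times D\times\T$ that contains no critical point.

\begin{prop}\label{prop-tame}
Let $H$ be tame with an adapted chart. Let $F$ be smooth and supported in
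$\T\times C$, where $C\subset D$ is compact. Assume that
\begin{enumerate}
\item[(N)] the critical points in $\T\times C$ form a set of measure zero,
and $\det\partial^2_{(x,s)}G\ge0$ at each of them.
\end{enumerate}
Then adding $F$ in the chart gives a tame system. Its leaves are the old
leaves outside $\Phi(\T^n\times C\times\T)$ and the images of the regular
components.
\end{prop}

\begin{proof}
The set $\Phi(\T^n\times C\times\T)$ is invariant, and the flow is unchanged
outside it.

To prove T1, consider an ergodic measure on this set, and work in the chart.
The direction of the flow has exponent zero. On tangent vectors with
$\delta t=0$, the linearized flow preserves the subspaces
\[
\{\delta w=0,\ \delta x=\delta s=0\}\subset\{\delta w=0\}.
\]
It acts as the identity on the first subspace and on the quotient by the
second. On the intermediate quotient it acts as the linearization of the
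planar system (\ref{planar}). So it is enough to consider that system, for
the value of $w$ that carries the measure. A recurrent non-critical point of
(\ref{planar}) is periodic, since $G$ is strictly monotone on a short
transversal. Hence the projected measure lives on a periodic orbit or on an
equilibrium. Both multipliers of a periodic orbit equal $1$. The eigenvalues
at an equilibrium are zero or imaginary, by (N). This gives T1.

We turn to T2. By Ehresmann's theorem, a regular component has a
neighborhood that is fibered by regular components, as T2 requires. If a
regular component meets a torus $\T^n\times\{K\}\times\T$ with $K\notin C$,
then it contains this torus. It is a connected manifold of the same
dimension, so the two coincide. Hence the proposed leaves partition an open
set.

It remains to show that this set has full measure. For fixed $w$, the
critical values of $G(\cdot,\cdot,w)$ form a null set by Sard's theorem. So
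do the non-critical points at which these values are taken. By (N) and
Fubini's theorem, almost every point of $\T\times C$ therefore lies on a
regular level curve of $G(\cdot,\cdot,w)$. The component of the curve
through such a point is a closed set and a single orbit of (\ref{planar}).
It stays in $\T\times C$, so it is a circle. The preimage of this circle in
$\T^n\times D\times\T$ is a finite union of regular components.
\end{proof}

\begin{cor}\label{cor-tame}
A tame system is completely integrable, and it is subexponential on every
compact invariant set.
\end{cor}

\begin{proof}
The first integrals are constructed in Appendix \ref{app-integrals}. For the
second claim we use the following theorem \cite{Sb}: for a continuous
subadditive cocycle $a_T$ over a flow on a compact metric space,
$\lim T^{-1}\max a_T$ equals the supremum of $\lim T^{-1}\int a_T\,dm$ over
the ergodic measures $m$. Take $a_T=\log\|D\phi_H^T\|$ and apply T1.
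\end{proof}

\section{Normal form inside a resonance}

Here we construct a thin chart, joining $U$ to $V$, in which $n-1$ degrees
of freedom are harmonic oscillators.

\begin{thm}\label{thm-nf}
Assume A1, and let $U,V\subset B$ be non-empty and open. There is an
arbitrarily small compactly supported perturbation of $H_0$ that is tame and
has an adapted chart with
\begin{equation}\label{nf}
h(I,J)=g(I)+\alpha\cdot J,\qquad I\in\R,\quad J\in\R^{n-1},\quad
\alpha\in\Q^{n-1},\quad g''>0 .
\end{equation}
Its domain contains a segment $[I',I'']\times\{0\}$ with rational $I'<I''$,
and
\[
\cT_{(I',0)}\subset\{p\in U\},\qquad \cT_{(I'',0)}\subset\{p\in V\}.
\]
If $n=2$ and the graph of $H_0$ lies on a quadric, then there is a
polynomial $P(I,E)$ of degree at most two such that $P=0$ and
$\partial_EP>0$ on the graph $E=g(I)$.
\end{thm}

The oscillators are created one at a time, by the next lemma. Write
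$K=(w,y)$, where $y$ is one of the coordinates of $K$.

\begin{lem}\label{lem-well}
Let $H$ be tame with an adapted chart. Let $y_*(w)$ be smooth near a compact
set $W\subset\R^{n-1}$. Suppose that its graph lies in $D$, and that
$\partial_yh=0$ and $\partial_y^2h>0$ on this graph. Then an arbitrarily
small compactly supported perturbation of $H$ is tame and has an adapted
chart with Hamiltonian
\[
h(w,y_*(w))+\alpha J,\qquad \alpha\in\Q,
\]
defined for $w$ near $W$ and $0<J<J_0$. Any neighborhood of the old torus
over $(w,y_*(w))$ contains the new torus over $(w,J)$ when $J$ is small.
\end{lem}

\begin{proof}
Put $h_*(w)=h(w,y_*(w))$. Taylor's formula gives $h=h_*(w)+Y^2/2$ near the
graph of $y_*$, where $Y(w,y)$ is smooth and $\partial_yY>0$. Let $\psi_w$
and $x\in(-\frac12,\frac12)$ be the angles conjugate to $w$ and $y$. Define
$X\in\R$ and $\xi\in\T^{n-1}$ by
\[
x=X\,\partial_yY,\qquad \psi_w=\xi+X\,\partial_wY .
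\]
Then $\psi_w\cdot dw+x\,dy=\xi\cdot dw+X\,dY$, so $(\xi,X,w,Y)$ are
symplectic coordinates.

Choose cutoff functions $\beta(w)\ge0$ and $\gamma(Y)$, equal to $1$ near
$W$ and near $0$ respectively, and supported in small neighborhoods of these
sets. Choose a smooth function $v(X)$ that equals $X^2/2$ near $0$ and
satisfies $v''=0$ at all its other critical points. Take its support so
small that it corresponds to $|x|<1/4$. Add in the chart
\[
F=\nu^2\beta(w)\gamma(Y)v(X),\qquad \nu=2\pi\alpha,
\]
with $\alpha>0$ small and rational. This perturbation has the form
(\ref{G}), with $k$ a coordinate vector, $l=0$ and $s=y$. We have
\[
G=h_*(w)+\tfrac12Y^2+\nu^2\beta(w)\gamma(Y)v(X).
\]
Since $\gamma'=0$ near $0$, for small $\nu$ the derivative $\partial_YG$
vanishes only at $Y=0$. So the critical points form a null set. At such a
point $\beta v'=0$, and the determinant of the Hessian is
$\nu^2\beta v''\ge0$. Near $x=1/2$ we have $G=h$, and the same conclusions
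hold. Thus Proposition \ref{prop-tame} applies.

For $w$ near $W$ and small $J>0$, set
\[
X=\sqrt{J/(\pi\nu)}\,\sin2\pi\vartheta,\qquad
Y=\sqrt{\nu J/\pi}\,\cos2\pi\vartheta .
\]
Then $dX\wedge dY=d\vartheta\wedge dJ$ and $G=h_*(w)+\alpha J$. The tori
$(w,J)=\mathrm{const}$ are regular components, so
$(\xi,\vartheta,w,J)$ is an adapted chart. The last assertion holds because
$Y\to0$ as $J\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nf}]
Choose distinct frequencies $\omega'\in\nabla H_0(U)$ and
$\omega''\in\nabla H_0(V)$, with $\omega'$ rational. Take $m\in\Z^n$ very
far away, at bounded distance from the line through them. The line through
$m$ and $\omega'$ passes close to $\omega''$, so it meets both open sets. It
has the form $m+\R Ae_1$ with $A\in GL(n,\Z)$. The substitution
$\theta=A\psi+mt$, $p=A^{-T}K$ is an adapted chart for $H_0$, with
Hamiltonian
\[
g_n(K)=H_0(A^{-T}K)-m\cdot A^{-T}K .
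\]
In this chart our line of frequencies corresponds to the curve
$\Gamma=\{\partial_{K_i}g_n=0,\ i\ge2\}$, which is connected by A1. Its
tangent vector $(\nabla^2g_n)^{-1}e_1$ has positive first component. Hence
$\Gamma$ is parametrized by $I=K_1$. Changing the sign of $A$ if necessary,
we find rational $I'<I''$ for which $\Gamma(I')$ corresponds to a point of
$U$ and $\Gamma(I'')$ to a point of $V$.

Apply Lemma \ref{lem-well} with $y=K_n,K_{n-1},\dots,K_2$ in turn. Before
the step with $y=K_j$, the Hamiltonian in the chart is
$g_j(K_1,\dots,K_j)+\sum_{i>j}\alpha_iJ_i$. It is defined near the arc
\[
\big(\Gamma_1(I),\dots,\Gamma_j(I),J^0_{j+1},\dots,J_n^0\big),
\qquad I'\le I\le I''.
\]
The Hessian of $g_j$ is positive definite, and $\partial_{K_i}g_j=0$ on the
arc for $2\le i\le j$. Let $W$ be the projection of the arc along $K_j$. The
implicit function theorem provides $y_*$ near $W$. The critical value
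$g_{j-1}$ has the same two properties, its Hessian being a Schur complement
of that of $g_j$. Choose $J_j^0>0$ so small that the tori over the ends of
the new arc still lie in $\{p\in U\}$ and $\{p\in V\}$. After the last step,
put $g=g_1$, translate $J^0$ to the origin, and renumber the $J_i$. This
gives (\ref{nf}).

Finally, let $n=2$, and let a non-zero polynomial $R(I,y,E)$ of degree at
most two vanish on the graph of $g_2$. We claim that $R_E\ne0$ on this
graph. Otherwise $\nabla R=0$ at some point of it. After an affine change of
coordinates, this point is the origin and the graph is
$E=q_0(K)+O(|K|^3)$ with $q_0$ positive definite. Also
$R=q(K)+E\lambda(K)+cE^2$, with $q$ quadratic and $\lambda$ linear.
Comparing terms of orders $2$, $3$ and $4$ on the graph gives $R=0$, a
contradiction.

Differentiating $R(I,y,g_2)=0$ in $y$ at points of $\Gamma$ gives $R_y=0$
and $R_{yy}=-R_E\,\partial_y^2g_2\ne0$. The polynomial
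$R-R_y^2/(2R_{yy})$ does not depend on $y$. It vanishes on the graph of $g$,
where its $E$-derivative equals $R_E$. Up to sign, it is the required $P$.
\end{proof}

\section{Polygons made of channels}

Consider a finite or infinite polygon in $D$, with vertices $K_0,K_1,\dots$
and sides $\ell_j=[K_{j-1},K_j]$. From now on subscripts on $K$ number the
vertices.

\begin{definition}
The polygon is {\it admissible} for $h$ if there are non-zero vectors
$k_j\in\Z^n$, positive multiples of $K_j-K_{j-1}$, such that:
\begin{enumerate}
\item[S1.] $k_j\cdot\nabla h$ is an integer constant on an open segment
containing $\ell_j$.
\item[S2.] If $\ell_j$ is not the last side, then the function
$K\mapsto k_{j+1}\cdot(\nabla h(K)-\nabla h(K_j))$ on $\ell_j$ vanishes only
at $K_j$, and this zero is simple.
\item[S3.] Each $\ell_j$ has a neighborhood that meets no $\ell_i$ with
$|i-j|\ge2$.
\end{enumerate}
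\end{definition}

Condition S1 holds for suitable $k_j$ if $h$ is affine on an open segment
containing each side, and the vertices and the values of $h$ at them are
rational. Condition S2 holds if $\nabla^2h(k_j,k_{j+1})\ne0$ on $\ell_j$.
Together, S1 and S2 imply that $k_j$ and $k_{j+1}$ are linearly independent.

\begin{thm}\label{thm-polygon}
Assume A1 and A2, and take the chart of Theorem \ref{thm-nf}. After adding
to $h$ an arbitrarily small function in $C_c^\infty(D)$, there is an
admissible polygon $K_0,\dots,K_m$, $m\ge2$, with
\[
\cT_{K_0}\subset\{p\in U\},\qquad \cT_{K_{m-1}}\subset\{p\in V\}.
\]
\end{thm}

Fix a small rational $\rho>0$ with the following properties. The box
\[
\Pi=[I'-\rho,I''+\rho]\times[-2\rho,2\rho]^{n-1}
\]
lies in $D$. The tori over its points with $|I-I'|\le\rho$ lie in
$\{p\in U\}$, and those with $|I-I''|\le\rho$ lie in $\{p\in V\}$.

It suffices to find functions $\tilde h$ on $\Pi$, arbitrarily
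$C^\infty$-close to $g(I)$, that have suitable admissible polygons in
$\Pi_0=[I',I''+\rho/2]\times[0,\rho]^{n-1}$. Indeed, we then add
$\chi\cdot(\tilde h-g)$ to $h$, where $\chi$ is a fixed cutoff function
supported in $\Pi$ and equal to $1$ near $\Pi_0$. The rational linear term
$\alpha\cdot J$ does not affect admissibility.

\begin{proof}[Proof of Theorem \ref{thm-polygon} for $n\ge3$]
Use the coordinates $I$, $a=J_1/\rho$ and $b=J_2/\rho$. The other $J_i$ will
vanish on the polygon. Choose a small rational $\kappa>0$, and then a large
integer $N$. Put $\sigma=(I''-I')/N$ and $I_i=I'+i\sigma$. Let $\tilde g$ be
$C^\infty$-close to $g$ and take rational values at $I_0,\dots,I_N$. Define
\[
\tilde h=(1-b)\,\tilde g(I-\sigma a)+b\,\tilde g(I)+\kappa ab .
\]
In every $C^r$ norm, $\tilde h=\tilde g(I)+\kappa ab+O(\sigma)$. The polygon
is the concatenation, for $i=0,\dots,N-1$, of the paths
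\[
(I_i,0,0)\to(I_{i+1},1,0)\to(I_{i+1},1,1)\to(I_{i+1},0,1)\to(I_{i+1},0,0).
\]
It has no self-intersections, so S3 holds.

The function $\tilde h$ is constant on the line containing the first side of
each path. It is affine in $b$, which takes care of the second and fourth
sides. On the line containing the third side it equals
$\tilde g(I_{i+1})+\kappa a$. Its values at the vertices are rational. This
gives S1.

The directions of the sides are, cyclically,
\[
(\sigma,1,0),\qquad(0,0,1),\qquad(0,-1,0),\qquad(0,0,-1).
\]
Of any two consecutive directions, one has zero $I$-component. Hence
$\nabla^2\tilde h$ takes the value $\pm\kappa+O(\sigma)$ on each consecutive
pair. This gives S2 when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-polygon} for $n=2$]
Put $a=J/\rho$. Change the coefficients of $P$ slightly, so that they become
rational and $P$ vanishes at a rational point $(I',E')$ close to
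$(I',g(I'))$. The corresponding branch $\tilde g$ of $\{P=0\}$ is
$C^\infty$-close to $g$. Let $c>0$ be the value of $P_E\,\tilde g''/2$ at
$(I',E')$; it is rational. On the tangent line at this point,
\begin{equation}\label{tangent}
P\big(I'+u,\ E'+\tilde g'(I')u\big)=-cu^2 .
\end{equation}
For small rational $\sigma>0$, define $\tilde h(I,a)$, close to $\tilde g$,
by
\begin{equation}\label{quadric}
P(I,\tilde h)+c\sigma^2a^2=0 .
\end{equation}
Then $\tilde h=\tilde g-c\sigma^2a^2/P_E+O(\sigma^4)$ in every $C^r$ norm,
where $P_E$ is evaluated at $(I,\tilde g(I))$. Put
$\lambda(I)=\big(2c/(P_E\,\tilde g'')\big)^{1/2}$. For vectors
$d=(\sigma\xi,\eta)$ and $d'=(\sigma\xi',\eta')$ with bounded
$\xi,\eta,\xi',\eta'$,
\begin{equation}\label{hess}
\nabla^2\tilde h(d,d')
=\sigma^2\tilde g''(I)\big(\xi\xi'-\lambda(I)^2\eta\eta'+O(\sigma)\big).
\end{equation}
So at each point the Hessian has two null directions $(\sigma\xi_\pm,\pm1)$,
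with $\xi_\pm=\lambda+O(\sigma)$.

Consider the tangent line to the graph of $\tilde h$ in a null direction. On
this line the polynomial $P(I,E)+c\sigma^2a^2$ has degree at most two and a
zero of order at least three, so it vanishes identically. By local
uniqueness of the solution of (\ref{quadric}), the part of the line over
$\Pi$ lies on the graph. Thus $\tilde h$ is affine along null lines.

Start at $(I',0)$ and move in the direction $(\sigma,1)$, which is null by
(\ref{tangent}), until $a=1$. Return to $a=0$ along the other null
direction, and continue in this way. Each side increases $I$ by
$\sigma(\lambda+O(\sigma))$, so S3 holds. Let $K_{m-1}$ be the first vertex
with $I\ge I''$. For consecutive directions, the bracket in (\ref{hess})
equals $2\lambda^2+O(\sigma)$ along the whole side. This gives S2.

For S1 we check rationality by induction. The first side has rational
direction and rational endpoints on the quadric (\ref{quadric}). At a
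rational point of the quadric, $\nabla\tilde h$ and $\nabla^2\tilde h$ are
rational. If the incoming null direction is rational, then so is the other
one. Hence the next vertex and the value of $\tilde h$ at it are rational.
\end{proof}

\section{Stretching a torus along one side}

This section contains the inductive step. It removes the first side of an
admissible polygon, and replaces it by a single long torus at the beginning
of the second side.

\begin{thm}\label{thm-step}
Let $H$ be tame with an adapted chart $(\Phi,D,h)$, and let
$K_0,K_1,K_2,\dots$ be an admissible polygon with at least two sides. Let
$\cU\subset M$ be an open set that meets $\cT_{K_0}$, let $\cV$ be a
neighborhood of $\cT_{K_1}$, and let $\mathcal N\subset D$ be a neighborhood
of $\ell_1$.

Then there are a compact set $C\subset\mathcal N$ and an arbitrarily small
perturbation, supported in $\Phi(\T^n\times C\times\T)$, such that the new
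system is tame. It has an adapted chart $(\Phi',D',h')$, and there is an
interior point $K_1'$ of $\ell_2$, with the following properties.
\begin{enumerate}
\item $D\setminus C\subset D'$, and the two charts coincide over
$D\setminus C$. The set $C$ contains none of $K_2,K_3,\dots$
\item The polygon $K_1',K_2,K_3,\dots$ is admissible for $h'$.
\item The new torus $\cT'_{K_1'}$ meets $\cU$, and every orbit on it enters
$\cV$ at arbitrarily large times.
\end{enumerate}
\end{thm}

We first describe the new action variables. In the setting of Proposition
\ref{prop-tame}, a {\it graph} is a regular component of the form
$\{w=\mathrm{const},\ s=\zeta(x)\}$ on which $\partial_sG\ne0$. Its {\it
action} is the point $K'$ with coordinates
$(s',w)=(\int_\T\zeta\,dx,\ w)$.

\begin{lem}\label{lem-action}
Let $D'$ be the union of $D\setminus C$ and the set of actions of graphs.
The perturbed system has an adapted chart $(\Phi',D',h')$ that coincides
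with the old one over $D\setminus C$. If $K'$ is the action of a graph, then
$\cT'_{K'}$ is the image of this graph under $\Phi$, and
$\hat h'(K'):=h'(K')+ls'$ is the value of $G$ on it. Moreover,
\begin{equation}\label{freq}
\partial_{s'}\hat h'=\Big(\int_\T\frac{dx}{\partial_sG}\Big)^{-1},\qquad
\partial_w\hat h'=\Big(\int_\T\frac{dx}{\partial_sG}\Big)^{-1}
\int_\T\frac{\partial_wG}{\partial_sG}\,dx,
\end{equation}
where the integrands are evaluated on the graph.
\end{lem}

\begin{proof}
By the implicit function theorem, the level sets near a graph are graphs,
and they depend smoothly on $w$ and on the value of $G$. The derivative of
$s'$ with respect to this value is $\int dx/\partial_sG\ne0$. So $D'$ is
open, and the graphs are smoothly parametrized by their actions:
\[
G\big(x,\zeta(x,K'),w\big)=\hat h'(K'),\qquad\int_\T\zeta(x,K')\,dx=s'.
\]
Differentiating these identities gives (\ref{freq}) and
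$\partial_{s'}\zeta>0$.

The function $\Sigma(x,K')=\int_0^x(\zeta-s')\,dx$ is periodic in $x$. The
generating function $\psi\cdot K'+\Sigma(k\cdot\psi+lt,K')$ defines the
canonical transformation
\[
K=K'+(\zeta-s')k,\qquad\psi'=\psi+\partial_{K'}\Sigma .
\]
Here $k\cdot\psi'+lt=x+\partial_{s'}\Sigma$. As a function of $x$ this is a
circle diffeomorphism, because its derivative is $\partial_{s'}\zeta>0$.
Hence $\psi\mapsto\psi'$ is a diffeomorphism of $\T^n$. The transformed
Hamiltonian is $h+F+l(\zeta-s')=\hat h'-ls'$.

If a graph is one of the tori over $D\setminus C$, then $\Sigma=0$ near it.
So the transformation extends by the identity over $D\setminus C$. Two
distinct tori of either kind with the same $w$ are disjoint. One of them
therefore lies above the other in $s$, and their actions differ. Thus the
inverse transformation is well defined and injective on
$\T^n\times D'\times\T$. Its composition with $\Phi$ is $\Phi'$.
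\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-step}]
{\it Step 1. Coordinates.} Put $k=k_1$, and let $-l$ be the value of
$k\cdot\nabla h$ on $\ell_1$. Write
\[
K=K_1+sk+\tau k_2+z,\qquad w=(\tau,z),
\]
where $z$ ranges over a complement of the span of $k$ and $k_2$. For $n=2$
there is no $z$. Then $K_0=(-L,0,0)$ with $L>0$, and $\ell_2$ lies on the
half-axis $\tau\ge0$.

Let $\hat h=h+ls$. By S1, $\hat h(s,0,0)$ is constant for $s$ near $[-L,0]$.
Therefore
\begin{equation}\label{Q}
\hat h(s,\tau,0)-\hat h(0,\tau,0)=s\tau\,Q(s,\tau)
\end{equation}
near $[-L,0]\times\{0\}$, with $Q$ smooth. We have
$sQ(s,0)=k_2\cdot(\nabla h(K_1+sk)-\nabla h(K_1))$. So S2 says that
$Q(s,0)\ne0$ on $[-L,0]$. Put
\[
C=\{-L-2\delta\le s\le2\delta,\ |\tau|\le\delta,\ |z|\le\delta\}.
\]
For small $\delta$ this set lies in $\mathcal N$, and it misses $K_2$ and
all $\ell_j$ with $j\ge3$. On $C$, the function $|Q|$ is bounded above and
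below by positive constants independent of $\delta$. One more smallness
condition on $\delta$ will appear in Step 4. It involves only $h$ and the
polygon.

\smallskip
{\it Step 2. The perturbation.} Choose $(\psi_0,t_0)$ with
$\Phi(\psi_0,K_0,t_0)\in\cU$, and put $x_0=k\cdot\psi_0+lt_0$. Take
$f\in C^\infty(\T)$ with
\begin{equation}\label{f}
\int_\T f=0,\qquad f(x_0)=-1\le f\le\frac{\delta}{2L},
\end{equation}
which has only two critical points and satisfies $f''=0$ at both. An example
is $f=(\bar b-b)/(1-\bar b)$, where $b=(1-\sin^4\pi(x-x_0))^N$, $\bar b$ is
the mean of $b$, and $N$ is large. Note that (\ref{f}) implies
$\int|f|\le\delta/L$.

Let $\chi=\chi_1(s)\chi_2(\tau)\chi_3(z)$ be smooth and positive exactly on
the interior of $C$, with $0\le\chi_i\le1$. We take $\chi_1=1$ on
$[-L-\delta,\delta]$, and $\chi_2=\chi_3=1$ near $0$. Add in the chart
\[
F(x,K)=-\mu\,\chi(K)\,Q(s,\tau)\,f(x).
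\]
The number $\mu>0$ is chosen last, so the perturbation is arbitrarily small.

We check (N). At a critical point with $K$ in the interior of $C$ we have
$f'(x)=0$, hence also $f''(x)=0$. On $\partial C$ the function $F$ vanishes
with all its derivatives. In both cases
$\partial_x^2G=\partial_x\partial_sG=0$, so the determinant is zero. These
points form a null set. Thus Proposition \ref{prop-tame} and Lemma
\ref{lem-action} apply, and they give tameness and assertion 1.

\smallskip
{\it Step 3. The second side remains a channel.} This is the purpose of the
factor $Q$ in $F$. By (\ref{Q}), for $-L-\delta\le s\le\delta$ and
$|\tau|\le\delta$,
\begin{equation}\label{factor}
G(x,s,\tau,0)-\hat h(0,\tau,0)
=Q(s,\tau)\,\big(s\tau-\mu\chi_2(\tau)f(x)\big).
\end{equation}
Put $\tau_1=\mu/L$, and take $\mu$ so small that $\chi_2(\tau_1)=1$. For
$\tau_1\le\tau\le\delta$, the function
\[
\zeta_\tau(x)=\mu\chi_2(\tau)f(x)/\tau
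\]
takes values in $[-L,\delta/2]$. By (\ref{factor}), on
$\{s=\zeta_\tau(x),\ w=(\tau,0)\}$ we have
\[
G=\hat h(0,\tau,0),\qquad\partial_sG=\tau Q\ne0 .
\]
So this set is a graph. Since $f$ has mean zero, its action is
$(0,\tau,0)$. The same is true for $\tau$ slightly smaller than $\tau_1$.
For $\tau>\delta$ the point $(0,\tau,0)$ lies outside $C$.

Set $K_1'=(0,\tau_1,0)$. We have shown that an open segment containing
$[K_1',K_2]$ lies in $D'$, and that $h'=h$ on it. This is S1 for the first
side of the new polygon. Condition S3 is inherited, and nothing has changed
near the later sides.

\smallskip
{\it Step 4. The next corner remains non-degenerate.} If there is a third
side, we must check S2 on $[K_1',K_2]$. We claim that
\begin{equation}\label{grad}
\nabla h'(0,\tau,0)-\nabla h(0,\tau,0)=O(\delta),
\qquad\tau_1\le\tau\le\delta,
\end{equation}
with a constant independent of $\delta$, $f$, $\chi$ and $\mu$.

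The $\tau$-derivatives agree, by Step 3. The $s$-derivatives of $\hat h'$
and $\hat h$ are both $O(\tau)$, by (\ref{freq}) and (\ref{Q}). Near $z=0$
the function $F$ does not depend on $z$. So, by (\ref{freq}),
$\partial_zh'$ is an average of $\partial_zh(\zeta_\tau(x),\tau,0)$ over
$x$. The density of this average is proportional to $1/|Q|$, and is
therefore uniformly bounded. Since $|\zeta_\tau|\le L|f|$ and
$\int|f|\le\delta/L$, the average differs from $\partial_zh(0,\tau,0)$ by
$O(\delta)$. This proves (\ref{grad}).

By S2 for $\ell_2$, the number $k_3\cdot(\nabla h(K_1)-\nabla h(K_2))$ is
not zero. If $\delta$ is small, (\ref{grad}) shows that
$k_3\cdot(\nabla h'(K)-\nabla h'(K_2))\ne0$ on the part $\tau\le\delta$ of
$[K_1',K_2]$. Near the rest of this segment $h'=h$. Assertion 2 follows.

\smallskip
{\it Step 5. The new torus is long.} In the old chart, $\cT'_{K_1'}$ is
given by $s=Lf(x)$ and $w=(\tau_1,0)$. It contains the point
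$\Phi(\psi_0,K_0+\tau_1k_2,t_0)$, which lies in $\cU$ when $\mu$ is small.
On this torus $\dot x=\partial_sG$ never vanishes. Hence every orbit passes
through a zero of $f$ at arbitrarily large times. At those times it lies in
$\Phi(\T^n\times\{K_1+\tau_1k_2\}\times\T)$, which is contained in $\cV$
when $\mu$ is small.
\end{proof}

\section{Diffusing tori and the proofs of the main results}

\subsection{A finite polygon}\label{sec-finite}

\begin{proof}[Proof of Theorem \ref{thm-integrable}]
Theorems \ref{thm-nf} and \ref{thm-polygon} give a tame system arbitrarily
close to $H_0$, an adapted chart, and an admissible polygon
$K_0,\dots,K_m$. Apply Theorem \ref{thm-step} $m-1$ times, always with
$\cU=\{p\in U\}$. This is possible because after each step the remaining
polygon is admissible, and the torus over its first vertex meets $\cU$. By
assertion 1 of that theorem, the first $m-2$ steps do not change
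$\cT_{K_{m-1}}$. So in the last step we may take $\cV=\{p\in V\}$.

The sum $H_1$ of these finitely many perturbations has compact support, and
we can make $\|H_1\|_{C^r}<\eps$. The final system is tame, so Corollary
\ref{cor-tame} gives properties 1 and 2. The last torus contains a point of
$\cU$ whose orbit enters $\cV$. All nearby points share this property. They
lie in the image of the final chart, where the motion is linear on tori
whose sections $t=\mathrm{const}$ are Lagrangian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-finsler}]
Choose directions in $U$ and $V$ that are not opposite. After a change of
basis in $\Z^d$, the last angle $t=\theta_d$ increases along the flat
geodesics with these momenta. The part of the unit cosphere on which
$\dot t>0$ is a graph $p_d=-H_0(p)$ over an open ellipsoid
$B\subset\R^{d-1}$. Here $\nabla H_0(B)=\R^{d-1}$, and A1 and A2 hold.

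Apply Theorem \ref{thm-integrable} to small neighborhoods of the two chosen
points, and replace this graph by $p_d=-H(\theta,p,t)$. The resulting closed
hypersurface is close to the flat one, so it is fiberwise strictly convex.
It is therefore the unit cosphere bundle of a Finsler metric. On a compact
invariant set containing the modification, the geodesic flow is a smooth
time change of the flow of $H$ \cite[\S45]{Ar2}. Elsewhere it is the flat
geodesic flow. By Abramov's formula every ergodic measure has zero entropy,
and the variational principle completes the proof.
\end{proof}

\subsection{An infinite polygon}\label{sec-infinite}

Let $H_0=|p|^2/2$ and write $I=(p_1,\dots,p_{n-1})$. Apply Lemma
\ref{lem-well} to $p_n^2/2$, a system with one degree of freedom. In the
resulting chart, translate $J$ and add $-\sigma^2J^2/2$ times a cutoff
function, where $\sigma>0$ is small and rational. Now take the product with
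the free system $|I|^2/2$. We obtain a tame Hamiltonian $H^{(0)}$ with
$\|H^{(0)}-H_0\|_{C^r}<\eps/2$ and an adapted chart with
\begin{equation}\label{strip}
h=\tfrac12|I|^2+\alpha J-\tfrac12\sigma^2J^2,\qquad
D=\R^{n-1}\times(0,3\rho),\qquad\alpha,\sigma\in\Q .
\end{equation}
In this subsection $\cT_K$ always denotes a torus of this initial chart.

The difference $H^{(0)}-H_0$ depends only on $(\theta_n,p_n)$ and vanishes
for large $|p_n|$. So $H^{(0)}$ is subexponential on all of $M$, by
Corollary \ref{cor-tame} applied to the last degree of freedom. The same
holds for every tame, compactly supported perturbation of $H^{(0)}$. Indeed,
for large $R$ the compact set $\{|I|\le R,\ |p_n|\le R\}$ is invariant, and
outside it the flow is that of $H^{(0)}$.

\begin{lem}\label{lem-infinite}
For (\ref{strip}) there are an infinite admissible polygon and a closed set
$X\subset D$ disjoint from it, with the following properties. The set $X$
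has infinite measure and projects onto the whole $I$-space. Every point of
$X$ is an accumulation point of the vertices.
\end{lem}

We postpone the proof to Appendix \ref{app-polygon}.

\begin{proof}[Proof of Theorem \ref{thm-limit}]
We construct tame Hamiltonians $H^{(j)}$ and nested closed balls
$Z_j\subset M$. Let $Z_0$ be centered at a point of $\cT_{K_0}$.

At step $j\ge1$, apply Theorem \ref{thm-step} to $H^{(j-1)}$ and the
remaining polygon. Take for $\cU$ the interior of $Z_{j-1}$, and take
$\mathcal N$ disjoint from $X$. Take for $\cV=\cV_j$ the open
$1/j$-neighborhood of $\cT_{K_j}$; this torus has not been changed by the
earlier steps. We obtain $H^{(j)}$ and a point of $\cU$ on the new torus,
whose orbit is in $\cV_j$ at some time $T_j\ge j$. Let $Z_j\subset Z_{j-1}$
be a small closed ball centered at this point. Since $H^{(j)}$ is
subexponential on $M$, we can choose $T_j'\ge1$ so that
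\begin{equation}\label{open}
\phi_H^{T_j}(Z_j)\subset\cV_j,\qquad
\sup_M\|D\phi_H^{T_j'}\|<e^{T_j'/j}
\end{equation}
for $H=H^{(j)}$.

The derivatives of $H^{(j)}$ of order at least two are bounded on $M$. By
Gronwall's inequality there is $\eps_j>0$ such that (\ref{open}) holds
whenever $\|H-H^{(j)}\|_{C^2}\le\eps_j$. Put $\eps_0=\eps/2$, and at each
step require
\[
\|H^{(j)}-H^{(j-1)}\|_{C^{r+j+2}}\le2^{-j}\min_{i<j}\eps_i .
\]
Then $H^{(j)}$ converges, uniformly with all derivatives, to a Hamiltonian
$H=H_0+H_1$. We have $\|H_1\|_{C^r}<\eps$, and (\ref{open}) holds for every
$j$. Property 1 follows from Corollary \ref{cor-tame}. Property 2 follows
from (\ref{open}), because $\log\sup_M\|D\phi_H^T\|$ is subadditive in $T$.

Let $\Omega$ be the $\omega$-limit set of a point of $\bigcap_jZ_j$. By
(\ref{open}) and Lemma \ref{lem-infinite}, $\Omega$ meets $\cT_K$ for every
$K\in X$. In particular, $I$ is dense in $\R^{n-1}$ along the orbit.

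For $K\in X$, the torus $\cT_K$ belongs to every one of the successive
charts, and it is disjoint from the support of every $H^{(j)}-H^{(j-1)}$. So
it is invariant for $H$, and the flow on it is linear with frequency
$(I,\alpha-\sigma^2J,1)$. This flow is minimal for almost every $K$. Since
$\Omega$ is closed and invariant, it contains $\cT_K$ for almost every
$K\in X$. Charts preserve volume, so $\Omega$ has infinite measure.
\end{proof}

\appendix

\section{Smooth first integrals}\label{app-integrals}

We show that T2 implies complete integrability. Let $\pi$ be a submersion as
in T2. A {\it tube} is the preimage under $\pi$ of an open ball whose
closure lies in the image of $\pi$. The closure of a tube is a compact union
of leaves, and its boundary has measure zero.

Cover the union of the leaves by a sequence of tubes, and remove from each
tube the closures of the preceding ones. What remains of each tube is the
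preimage of an open subset of $\R^n$. By Vitali's theorem, this subset can
be filled, up to a null set, by disjoint balls. We obtain countably many
disjoint tubes whose union has full measure. Normalize their submersions
$\pi_i$ so that each ball is the unit ball.

Let $e(u)=\exp(-1/(1-u))$ for $u<1$. Define $F^i=e(|\pi_i|^2)\,\pi_i$ on the
$i$-th tube, and $F^i=0$ elsewhere. This is a smooth, compactly supported
map $M\to\R^n$. Its components are first integrals in involution. They are
independent almost everywhere in the tube, because the Jacobian of
$v\mapsto e(|v|^2)v$ vanishes in the unit ball only on one sphere. If
$c_i>0$ decrease fast enough, then $\sum c_iF^i$ converges in $C^\infty$.
The tubes are disjoint, so the components of the sum are in involution and
are independent almost everywhere.

\section{A polygon accumulating on a set of infinite measure}
\label{app-polygon}

This appendix contains the proof of Lemma \ref{lem-infinite}. Let
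$\mathcal C\subset\R$ be closed, nowhere dense and of infinite measure. Put
\[
b(I)=\rho+\rho\,\mathbf 1_{\mathcal C}(I_1),\qquad
X=\{\rho\le J\le b(I)\},\qquad O=\{b(I)<J<3\rho\}.
\]
The set $X$ is closed, has infinite measure, and projects onto the
$I$-space. The set $O$ is open and disjoint from $X$.

\smallskip
{\it Step 1. A curve.} The continuous functions
\[
b_j(I)=\rho+\frac{\rho}{j+2}
+\rho\max\{0,\ 1-j\operatorname{dist}(I_1,\mathcal C)\},\qquad j\ge1,
\]
decrease strictly to $b$. Their graphs are disjoint and lie in $O$. Every
compact subset of $O$ lies above one of them. Every point of $X$ is a limit,
as $j\to\infty$, of points of the $j$-th graph. If $I_1\in\mathcal C$, this
follows from the intermediate value theorem, because the complement of
$\mathcal C$ is dense.

Follow a simple arc in the $j$-th graph that is $1/j$-dense in the part
$|I|\le j$ of this graph. Then descend vertically to the next graph, and
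repeat. For $n=2$, let the $j$-th arc run from $I=(-1)^jj$ to
$I=(-1)^{j+1}(j+1)$. For $n>2$, take a simple arc through a suitable finite
set. We obtain an injective proper curve $\gamma:[0,\infty)\to O$ that
accumulates at every point of $X$.

\smallskip
{\it Step 2. A polygon near the curve.} Cut $\gamma$ into consecutive
compact arcs whose diameters tend to zero. Since $\gamma$ is injective and
proper, these arcs have connected open neighborhoods $O_i\subset O$, with
diameters tending to zero, such that $O_i\cap O_j=\emptyset$ for
$|i-j|\ge2$. Choose rational points $q_i\in O_i\cap O_{i+1}$.

Let $\mathcal E$ be the set of vectors $(\pm\sigma e_a,1)$, $1\le a\le n-1$.
It spans $\Q^n$. Hence $q_{i-1}$ can be joined to $q_i$ inside $O_i$ by a
finite polygon with rational vertices and with sides parallel to vectors of
$\mathcal E$. Subdivide these polygons at their intersections. Their union
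is then an infinite, connected, locally finite graph with rational vertices.
By K\"onig's lemma it contains an infinite simple path. This path passes
through all but finitely many $O_i$.

If the path passes through $O_i$ without a corner there, replace a short
piece of it in $O_i$ by the other three sides of a thin rational
parallelogram with sides parallel to vectors of $\mathcal E$. The path
remains simple. Take its corners as the vertices of the polygon. They
accumulate at every point of $X$.

\smallskip
{\it Step 3. Admissibility.} For $v,v'\in\mathcal E$, formula (\ref{strip})
gives $\nabla^2h(v,v)=0$, and $\nabla^2h(v,v')\ne0$ if $v\ne v'$. Also $h$
is rational at rational points. This gives S1 and S2. Each side is covered
by finitely many $O_i$, and their union meets only finitely many sides.
Since the polygon is simple, S3 follows. \qed

\begin{thebibliography}{FPSS}

\bibitem[AK]{AK} D. Anosov, A. Katok, New examples in smooth ergodic theory.
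Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem[Ar1]{Ar} V. Arnold, Instability of dynamical systems with several
degrees of freedom, Soviet Math. Dokl. 5 (1964), 581--585.

\bibitem[Ar2]{Ar2} V. Arnold, Mathematical methods of classical mechanics,
2nd ed., Springer, 1989.

\bibitem[BKZ]{BKZ} P. Bernard, V. Kaloshin, K. Zhang, Arnold diffusion in
arbitrary degrees of freedom and normally hyperbolic invariant cylinders,
Acta Math. 217 (2016), 1--79.

\bibitem[BC]{BC} L. Biasco, L. Chierchia, KAM theory for secondary tori,
arXiv:1702.06480.

\bibitem[BT]{BT} A. Bolsinov, I. Taimanov, Integrable geodesic flows with
positive topological entropy, Invent. Math. 140 (2000), 639--650.

\bibitem[BK]{BK} A. Bounemoura, V. Kaloshin, Generic diffusion for a class
of non-convex Hamiltonians with two degrees of freedom, arXiv:1304.3050.

\bibitem[BCI]{BCI} D. Burago, D. Chen, S. Ivanov, Key ideas behind
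perturbing any completely integrable Hamiltonian system obtaining volume
entropy non-expansiveness, arXiv:2009.10143.

\bibitem[CX]{CX} C.-Q. Cheng, J. Xue, Arnold diffusion for nearly integrable
Hamiltonian systems, Sci. China Math. 66 (2023).

\bibitem[FPSS]{FPSS} B. Fayad, J. Paradela, M. Saprykina, T. M. Seara, On
the density of Lyapunov unstable elliptic equilibria, arXiv:2609.03722.

\bibitem[FS]{FS} B. Fayad, M. Saprykina, Topological weak mixing and
diffusion at all times for a class of Hamiltonian systems,
arXiv:2104.05640.

\bibitem[GT]{GT} V. Gelfreich, D. Turaev, Arnold diffusion in a priori
chaotic symplectic maps, Comm. Math. Phys. 353 (2017), 507--547.

\bibitem[GK]{GK} M. Guardia, V. Kaloshin, Orbits of nearly integrable
systems accumulating to KAM tori, arXiv:1412.7088.

\bibitem[He]{He} M. Herman, Some open problems in dynamical systems, Doc.
Math., Extra Vol. ICM 1998, II, 797--808.

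\bibitem[KZ1]{KZ1} V. Kaloshin, K. Zhang, Normally hyperbolic invariant
manifolds near strong double resonance, arXiv:1202.1032.

\bibitem[KZ2]{KZ2} V. Kaloshin, K. Zhang, Arnold diffusion for smooth
systems of two and a half degrees of freedom, Annals of Mathematics Studies
208, Princeton, 2020.

\bibitem[KZZ]{KZZ} V. Kaloshin, K. Zhang, Y. Zheng, Almost dense orbit on
energy surface, XVIth International Congress on Mathematical Physics, World
Scientific, 2010, 314--322.

\bibitem[Ka]{Ka} A. Katok, Ergodic perturbations of degenerate integrable
Hamiltonian systems, Math. USSR Izv. 7 (1973), 535--571.

\bibitem[LMS]{LMS} L. Lazzarini, J.-P. Marco, D. Sauzin, Measure and
capacity of wandering domains in Gevrey near-integrable exact symplectic
systems, arXiv:1507.02050.

\bibitem[Mar]{Mar} J.-P. Marco, Arnold diffusion for cusp-generic nearly
integrable convex systems on $\mathbb A^3$, arXiv:1602.02403.

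\bibitem[MS]{MS} J.-P. Marco, D. Sauzin, Stability and instability for
Gevrey quasi-convex near-integrable Hamiltonian systems, Publ. Math. IH\'ES
96 (2003), 199--275.

\bibitem[Ne]{Ne} N. Nekhoroshev, An exponential estimate of the time of
stability of nearly integrable Hamiltonian systems, Russian Math. Surveys
32:6 (1977), 1--65.

\bibitem[Sb]{Sb} S. Schreiber, On growth rates of subadditive functions for
semiflows, J. Differential Equations 148 (1998), 334--350.

\bibitem[Sc]{Sc} J. P. Schr\"oder, Tonelli Lagrangian systems on the 2-torus
and topological entropy, arXiv:1308.6518.

\bibitem[Tr]{Tr} F. Trujillo, Lyapunov instability in KAM stable
Hamiltonians with two degrees of freedom, arXiv:1912.12851.

\end{thebibliography}

\end{document}
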